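\documentclass[leqno,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problemA}{Problem A}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\WF}{\operatorname{WF}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
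\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Real orbits and finiteness of\\ symmetry breaking operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\supset G'$ be real reductive groups with arbitrary parabolic subgroups $P$ and $P'$. First, we prove that if $P'$ has finitely many orbits on the real flag variety $G/P$, then all spaces of symmetry breaking operators between the associated induced representations, and between their subquotients, are finite-dimensional. Nothing is assumed about the complex orbits. As a consequence, the open orbit criterion known for two minimal parabolic subgroups holds as soon as one of the two is minimal. The proof combines invariant theory with a microlocal estimate. Second, we give a necessary and sufficient condition for the finiteness of differential symmetry breaking operators.
\end{abstract}

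\noindent
\textit{2020 MSC:} Primary 22E46; Secondary 14M15, 58J40.

\medskip\noindent
\textit{Key words and phrases:} branching law, symmetry breaking, degenerate principal series, real flag variety, null cone, wave front set, Verma module.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G\supset G'$ be the groups of real points of two connected reductive algebraic groups defined over $\R$, and let $P\subset G$ and $P'\subset G'$ be parabolic subgroups. Finite-dimensional representations $V$ of $P$ and $W$ of $P'$ give homogeneous vector bundles $\cV$ over $X:=G/P$ and $\cW$ over $Y:=G'/P'$. A \emph{symmetry breaking operator} is a continuous $G'$-homomorphism $C^\infty(X,\cV)\to C^\infty(Y,\cW)$. When $P'\subset P$, such an operator is called \emph{differential}, or \emph{local}, if it does not increase supports along the map $Y\to X$. We then have two spaces
\begin{equation}\label{eq:DH}
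\Diff_{G'}(C^\infty(X,\cV),C^\infty(Y,\cW))\subset
\Hom_{G'}(C^\infty(X,\cV),C^\infty(Y,\cW)).
\end{equation}

Kobayashi \cite{KF} gave geometric conditions for these spaces to be finite-dimensional for all $V$ and $W$. For the right-hand side, with $P$ and $P'$ both \emph{minimal}, the condition is that $P'$ has an open orbit on $G/P$; it is necessary and sufficient (\cite[Theorem 2.3]{KF}, based on joint work with Oshima \cite{KO}). For the left-hand side, a sufficient condition is that $P$ be $G'$-compatible (\cite[Theorem 2.7]{KF}). We study the following:

\begin{problemA}
Decide when the spaces in \eqref{eq:DH} are finite-dimensional, for arbitrary parabolic subgroups $P$ and $P'$.
\end{problemA}

For non-local operators, the known results are as follows. An open $P'$-orbit on $G/P$ is necessary \cite[Corollary 6.8]{K14}, and Tauchi \cite{T19} showed that only finitely many orbits can be orientable. In the other direction, it suffices that $P'_\C$ have finitely many orbits on the \emph{complex} flag variety $G_\C/P_\C$. This comes from the theory of holonomic systems; see Aizenbud--Gourevitch \cite{AG}, Tauchi \cite{T21} and Kobayashi \cite{K22} for this statement and its refinements.

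The complex condition is stronger than the finiteness of the set of real orbits, and it is not necessary even for minimal parabolic subgroups. However, it cannot in general be replaced by the real condition. Tauchi \cite{T18} found a non-reductive algebraic subgroup $H\subset SL(2n,\R)$ that has finitely many orbits on $\R\mathbb P^{2n-1}$, but an infinite-dimensional space of invariant distributions. Closing the gap between necessary and sufficient conditions is among the open questions of \cite{AG}.

Our main result is that this phenomenon never occurs in symmetry breaking:
\[
\#(P'\backslash G/P)<\infty\quad\Longrightarrow\quad
\dim\Hom_{G'}(C^\infty(X,\cV),C^\infty(Y,\cW))<\infty .
\]
The converse holds if one of $P$, $P'$ is minimal, or if the groups are complex. In the remaining cases we prove it only under an orientation hypothesis. For local operators we solve Problem A completely.

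Section \ref{sec:2} states the theorems and proves the one on local operators. Sections \ref{sec:3} and \ref{sec:4} contain the geometric and the analytic ingredients of the main result, which are combined in Section \ref{sec:5}. Section \ref{sec:6} treats the converse.

\section{Finiteness theorems for general parabolic subgroups}\label{sec:2}

Real Lie algebras are written $\g,\g',\p,\dots$, and $U(\g)$ is the enveloping algebra of $\g_\C$. Subquotients are formed with closed invariant subspaces. They are Casselman--Wallach representations, that is, smooth admissible Fr\'echet representations of finite length and moderate growth \cite[Chapter 11]{W}.

\begin{theorem}[non-local operators]\label{thm:main}
Let $P$ and $P'$ be arbitrary parabolic subgroups of $G$ and $G'$. Consider the following conditions.
\begin{enumerate}
\item[\rm(i)] $\dim\Hom_{G'}(C^\infty(X,\cV),C^\infty(Y,\cW))<\infty$ for all $V$ and $W$.
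\item[\rm(ii)] $\dim\Hom_{G'}(\Pi,\pi)<\infty$ for all $V$ and $W$, and all subquotients $\Pi$ of $C^\infty(X,\cV)$ and $\pi$ of $C^\infty(Y,\cW)$.
\item[\rm(iii)] $P'$ has finitely many orbits on the real flag variety $G/P$.
\end{enumerate}
{\rm 1)}\enspace The implications {\rm(iii)} $\Rightarrow$ {\rm(ii)} $\Rightarrow$ {\rm(i)} always hold.

\noindent
{\rm 2)}\enspace The three conditions are equivalent if $P$ is minimal, or if $P'$ is minimal, or if $G'$ is a complex subgroup of a complex group $G$.
\end{theorem}

The new content is the implication (iii) $\Rightarrow$ (ii). The implication (i) $\Rightarrow$ (iii) in 2) can also be assembled from \cite{K14,KKS,T19}; we give a direct proof in Section \ref{sec:6}.

By Knop--Kr\"otz--Schlichtkrull \cite{KKS}, if a minimal parabolic subgroup of a real reductive group has an open orbit on a normal real algebraic variety acted on by that group, then it has finitely many orbits there. Applying this to the $G'$-variety $G/P$, or to the $G$-variety $G/P'$, we obtain:

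\begin{corollary}\label{cor:min}
If at least one of $P$, $P'$ is minimal, then {\rm(i)}, {\rm(ii)} and {\rm(iii)} are equivalent to the existence of an open $P'$-orbit on $G/P$.
\end{corollary}

With both subgroups minimal, this is \cite[Theorem 2.3 (1)]{KF}. With only $P'$ minimal, it has the following meaning, because every irreducible representation of $G'$ is a subquotient of a principal series: \emph{the degenerate principal series attached to $G/P$ have finite multiplicities on restriction to $G'$ if and only if $G/P$ is a real spherical $G'$-variety.}

\begin{remark}
We have neither proved nor disproved (i) $\Rightarrow$ (iii) when both subgroups are non-minimal and the groups are not complex. The only obstacle is the orientation of the orbits; see Proposition \ref{prop:conv}.
\end{remark}

Next suppose that $P'\subset P$. Then $Q:=P\cap G'$ is a parabolic subgroup of $G'$. Let $\mathfrak l$ be the Lie algebra of a Levi subgroup of $Q$. The complexified normal space to the image of $Y$ in $X$ at the base point is the $Q$-module
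\[
E:=\g_\C/(\g'_\C+\p_\C).
\]

\begin{theorem}[local operators]\label{thm:local}
Assume $P'\subset P$. The following two conditions are equivalent.
\begin{enumerate}
\item[\rm(i)] $\dim\Diff_{G'}(C^\infty(X,\cV),C^\infty(Y,\cW))<\infty$ for all $V$ and $W$.
\item[\rm(ii)] The only $\mathfrak l$-invariants in the symmetric algebra $S(E)$ are the constants.
\end{enumerate}
\end{theorem}

If $P$ is $G'$-compatible, then $\p$ is the sum of the non-negative eigenspaces of a hyperbolic element of $\g'$. This element lies in $\mathfrak l$, for a suitable choice of $\mathfrak l$, and has only negative eigenvalues on $E$. Hence Theorem \ref{thm:local} contains \cite[Theorems 2.1 and 2.7 (1)]{KF}.

\begin{example}[infinitely many complex orbits]
Let $G'=GL(n,\mathbb H)$, embedded diagonally in $G=G'\times G'$. Let $P'$ be minimal, and $X=\mathbb{HP}^{n-1}\times G'/P'$. By the Bruhat decomposition, $G'$ has finitely many orbits on $G'/P'\times G'/P'$, and each has a stabilizer containing the diagonal subgroup $(\mathbb H^\times)^n$. That subgroup has $2^n-1$ orbits on $\mathbb{HP}^{n-1}$. So condition (iii) of Theorem \ref{thm:main} holds, and
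\[
\dim\Hom_{G'}(\Pi_1\widehat\otimes\,\Pi_2,\pi)<\infty
\]
for every $\Pi_1$ induced from $\mathbb{HP}^{n-1}$ and all irreducible $\Pi_2$ and $\pi$.

After complexification, the open Bruhat orbit leads to the action of $GL(2,\C)^n$ on the Grassmannian of planes in $(\C^2)^n$. Consider the planes whose $n$ projections to $\C^2$ have rank one and distinct kernels. For $n\ge4$, the cross-ratio of four of the kernels is an invariant. Thus there are infinitely many complex orbits, and the results based on holonomicity do not apply.
\end{example}

\begin{example}[an open orbit is not enough]
Let $G'=GL(3,\R)$, $G=(G')^3$, $X=(\R\mathbb P^2)^3$ and $Y=\R\mathbb P^2$. Quadruples in general position form an open $G'$-orbit in $X\times Y$, while distinct collinear quadruples form infinitely many orbits. The stabilizer of a collinear quadruple acts by a scalar $t$ on the corresponding plane and by a scalar $s$ on the quotient. Its determinant on the tangent space of the orbit is $(s/t)^2>0$. By Proposition \ref{prop:conv}, condition (i) of Theorem \ref{thm:main} fails.
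\end{example}

\begin{example}[local operators without compatibility]
Let $G=SL(n+1,\R)$ and $G'=SL(n,\R)$ with $n\ge2$, and let $P$ be the stabilizer of the line fixed by $G'$. Then $Q=G'$, so $P$ is not $G'$-compatible. But $E\simeq\C^n$ satisfies condition (ii) of Theorem \ref{thm:local}.
\end{example}

We comment on the proof of Theorem \ref{thm:main} 1). Symmetry breaking operators are $G'$-invariant distributions on $X\times Y$, so their singularities are conormal to the orbits. If there are finitely many orbits, all conormal vectors lie in the null cone of $G'$ (Section \ref{sec:3}). Since $G'$ is reductive, each of them can then be shortened by an element of $\g'$. This gives a positive commutator estimate, which places all invariant distributions in a single Sobolev space (Section \ref{sec:4}), and Rellich's lemma finishes the proof.

We close this section with the local case. The filtration used below is of the kind employed in \cite{K12}.

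\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $M:=U(\g)\otimes_{U(\p)}V^\vee$. The duality theorem of Kobayashi--Pevzner \cite[Theorem 2.9]{KP} gives
\[
\Diff_{G'}(C^\infty(X,\cV),C^\infty(Y,\cW))\simeq\Hom_{P'}(W^\vee,M).
\]
Let $M_k:=U(\g')U_k(\g)(1\otimes V^\vee)$, where $U_k(\g)$ is the standard filtration. Apply the Poincar\'e--Birkhoff--Witt theorem to a basis of $\g$ that lists first a complement of $\q$ in $\g'$, then a complement of $\g'+\p$, and then $\p$. We get
\[
M_k/M_{k-1}\simeq U(\g')\otimes_{U(\q)}(S^k(E)\otimes V^\vee).
\]
Hence $M$ has an exhaustive ascending filtration by $\g'$-modules whose quotients are the generalized Verma modules $M'(\tau):=U(\g')\otimes_{U(\q)}\tau$. Here $\tau$ runs, with multiplicities, over the composition factors of the $\q$-module $S(E)\otimes V^\vee$.

(ii) $\Rightarrow$ (i). By Hilbert's theorem, each $\mathfrak l$-isotypic component of $S(E)$ is finitely generated over the invariants, hence finite-dimensional. So each $\tau$ occurs finitely often. Let $F$ be a simple finite-dimensional $\p'$-module. The space
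\[
\Hom_{\p'}(F,M'(\tau))=\Hom_{\g'}(U(\g')\otimes_{U(\p')}F,M'(\tau))
\]
is finite-dimensional, because $M'(\tau)$ has finite-dimensional weight spaces. It vanishes unless the two modules on the right have the same infinitesimal character, which happens for finitely many $\tau$. By left exactness, $\dim\Hom_{\p'}(F,M)<\infty$. A composition series of $W^\vee$ now gives (i).

(i) $\Rightarrow$ (ii). Suppose (ii) fails, so that $S(E)^{\mathfrak l}$ is infinite-dimensional, and take $V$ trivial. Each $M_k$ lies in the parabolic category $\mathcal O^{\q}$ of $\g'_\C$. Let $M^0$ be the summand of $M$ with the generalized infinitesimal character of the trivial module. It has infinite length, since $M'(\C)$ occurs infinitely often in the filtration.

The corresponding part of $\mathcal O^\q$ has finitely many simple objects, each with an injective hull of finite length \cite[Chapter 9]{Hu}. If the socle of $M^0$ had finite length, every $M_k\cap M^0$ would embed in its injective hull, and these modules would have bounded length. This is impossible. Therefore the simple quotient of some $M'(\tau)$ occurs infinitely often in the socle, and $\dim\Hom_{\p'}(\tau,M)=\infty$.

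Being a submodule of $M$, $\tau$ integrates to the identity component of $P'$. Let $W^\vee$ be the finite-dimensional representation of $P'$ induced from it. Then $\Hom_{P'}(W^\vee,M)$ is infinite-dimensional.
\end{proof}

\section{Orbits and invariant polynomials}\label{sec:3}

Until the proof of Theorem \ref{thm:main} 1), we work with a pair $G\supset H$ of real reductive algebraic groups as in the Introduction, and a real flag variety $Z$ of $G$. The results will be applied to the pair $G\times G'\supset\operatorname{diag}G'$ and to $Z=X\times Y$.

For $D\in\g$, let $D_Z$ be the vector field on $Z$ that it generates. The moment map $\mu:T^*Z\to\g^*$ is defined by
\[
\langle\mu(z,\xi),D\rangle=p_D(z,\xi):=\xi(D_Z(z)).
\]
It is $G$-equivariant, and linear and injective on each fibre. It is therefore proper, and $\mu(T^*Z)$ is closed. We write
\[
\{p,f\}:=\sum_i(\partial_{\xi_i}p\,\partial_{z_i}f-\partial_{z_i}p\,\partial_{\xi_i}f).
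\]
Then $\{p_D,\cdot\}$ is the infinitesimal action of $D$ on $T^*Z$. Let $\h^\perp\subset\g^*$ be the annihilator of $\h$. A covector $\xi\in T_z^*Z$ is conormal to the orbit $H\cdot z$ exactly when $\mu(z,\xi)\in\h^\perp$.

\begin{definition}
The \emph{null cone} $\cN_H\subset\g^*$ is the set of common zeros of the $\h$-invariant real homogeneous polynomials of positive degree on $\g^*$.
\end{definition}

\begin{proposition}\label{prop:null}
If $H$ has finitely many orbits on $Z$, then
\[
\mu(T^*Z)\cap\h^\perp\subset\cN_H .
\]
\end{proposition}

\begin{proof}
Let $F$ be an $\h$-invariant real homogeneous polynomial of degree $k\ge1$, and put $f:=F\circ\mu$. Suppose that $f\ne0$ at a point of $\mu^{-1}(\h^\perp)$. Let $(z(t),\xi(t))$, $|t|<\delta$, be the integral curve of the Hamiltonian vector field of $f$ through this point.

Since $\{p_D,f\}=0$ for $D\in\h$, the functions $f$ and $p_D$ are constant along the curve. Thus $\xi(t)$ is conormal to $H\cdot z(t)$ for every $t$. On the other hand, Euler's identity gives
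\[
\xi(t)(\dot z(t))=\sum_i\xi_i\,\partial_{\xi_i}f=kf\neq0 .
\]
So $\dot z(t)$ is never tangent to the orbit through $z(t)$. Each orbit $O$ is a locally closed submanifold, because the action is algebraic. Hence $\{t:z(t)\in O\}$ is discrete, and in particular countable. The curve therefore meets uncountably many orbits, a contradiction.
\end{proof}

By Mostow \cite{Mo}, $G$ has a Cartan involution preserving $H$. It gives an inner product $(\cdot,\cdot)$ on $\g^*$ for which the image of $\h$ in $\operatorname{End}(\g^*)$ is stable under transposition. The next statement is the elementary half of the Kempf--Ness theorem \cite{KN}. It is here that the reductivity of $H$ is needed.

\begin{proposition}\label{prop:KN}
For every non-zero $\eta\in\cN_H$ there is $D\in\h$ such that $(D\eta,\eta)\ne0$.
\end{proposition}

\begin{proof}
Extend the inner product to a Hermitian one on $\g_\C^*$. Suppose that $\eta\neq0$ and that $(D\eta,\eta)=0$ for all $D\in\h$, hence for all $D\in\h_\C$. Every element of $H_\C$ acts as $ue^{D}$, where $u$ is unitary and $D\in\h_\C$ is Hermitian. The function $t\mapsto|e^{tD}\eta|^2$ is convex with derivative $0$ at $t=0$. Thus $|h\eta|\ge|\eta|$ for all $h\in H_\C$, and the closure of $H_\C\eta$ does not contain $0$.

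Invariants of a reductive group separate disjoint closed invariant subvarieties. So some homogeneous $H_\C$-invariant polynomial of positive degree does not vanish at $\eta$. Its real and imaginary parts on $\g^*$ are $\h$-invariant, whence $\eta\notin\cN_H$.
\end{proof}

\section{Regularity of invariant distributions}\label{sec:4}

In this section $Z$ may be any compact manifold without boundary, and $\cE$ is a complex vector bundle over $Z$. Fix a Hermitian metric and a smooth positive density. We write $L^2_s$ for the Sobolev space of sections of order $s$, with norm $\|\cdot\|_s$, and $\|\cdot\|=\|\cdot\|_0$.

Let $L_1,\dots,L_r$ be differential operators on $\cE$, locally of the form
\[
L_j=(\text{real vector field }D_j)\cdot\operatorname{id}+(\text{matrix-valued function}),
\]
and put $p_j(z,\xi):=\xi(D_j)$. Let $a\in C^\infty(T^*Z)$ be a positive definite quadratic form on each fibre.

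\begin{proposition}\label{prop:reg}
Let $\Sigma\subset T^*Z\setminus0$ be a closed conic set on which the functions $\{p_1,a\},\dots,\{p_r,a\}$ have no common zero. Put
\[
\mathcal S:=\{u\in\cD'(Z,\cE):\ L_1u=\dots=L_ru=0,\ \WF(u)\subset\Sigma\}.
\]
{\rm 1)}\enspace There is $s_0$ such that $\mathcal S\subset L^2_{-s_0}$.

\noindent
{\rm 2)}\enspace Every subspace of $\mathcal S$ that is closed in $\cD'(Z,\cE)$ is finite-dimensional.
\end{proposition}

The method, a positive commutator with a regularized weight, is that of the radial point estimates of Melrose \cite{Me} and Vasy \cite{V}. In our situation the positivity comes from summing over the system.

\begin{proof}
1)\enspace We use the standard pseudodifferential calculus \cite[\S18.1]{Ho}. Fix a quantization $\Op$ that takes scalar symbols in $S^m(T^*Z)$ to operators in $\Psi^m$ acting on $\cE$. Bounded sets of symbols give bounded sets of operators, and of remainders in the composition formulas. For $w\in S^m$ we have
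\begin{equation}\label{eq:comm}
[L_j,\Op(w)]-\Op(\{p_j,w\})\in\Psi^{m-1},
\end{equation}
because both principal symbols are scalar. Below, $C$, $C_1$, $C_2$ denote constants independent of the parameters $s$ and $\varepsilon$, while $C_s$ may depend on $s$ but not on $\varepsilon$.

\smallskip\noindent
\emph{Step 1: two fixed estimates.}\enspace
Put
\[
b_j:=\frac{\{p_j,a\}}{2(1+a)}\in S^0,\qquad B_j:=\tfrac12\bigl(\Op(b_j)+\Op(b_j)^*\bigr).
\]
By hypothesis there is a real $\chi\in S^0$, vanishing on a conic neighbourhood of $\Sigma$, such that $\sum_jb_j^2+\chi^2$ is bounded below by a positive constant for large $\xi$. Let $\Theta:=\Op(\chi)$. The system $(B_1,\dots,B_r,\Theta)$ is elliptic, so
\begin{equation}\label{eq:ell}
\|v\|^2\le C_1\Bigl(\sum_j\|B_jv\|^2+\|\Theta v\|^2+\|v\|_{-1}^2\Bigr)\qquad(v\in L^2_0).
\end{equation}
Since $D_j$ is real, $L_j+L_j^*$ has order $0$. Hence so does
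\[
B_jL_j+L_j^*B_j=[B_j,L_j]+(L_j+L_j^*)B_j .
\]
It follows, first for smooth $v$ and then by density, that
\begin{equation}\label{eq:skew}
|\operatorname{Re}(L_jv,B_jv)|\le C\|v\|^2\qquad(v\in L^2_1).
\end{equation}

\smallskip\noindent
\emph{Step 2: the weight.}\enspace
For $s>0$ and $0\le\varepsilon\le1$, put
\[
w_\varepsilon:=(1+a)^{-s/2}(1+\varepsilon a)^{-1},\qquad A_\varepsilon:=\Op(w_\varepsilon).
\]
For fixed $s$, the family $w_\varepsilon$ is bounded in $S^{-s}$, and $w_\varepsilon\in S^{-s-2}$ when $\varepsilon>0$. We compute
\[
\{p_j,w_\varepsilon\}=-(s\,b_j+c_{j,\varepsilon})\,w_\varepsilon,
\qquad c_{j,\varepsilon}:=\frac{\varepsilon\{p_j,a\}}{1+\varepsilon a}.
\]
The symbols $c_{j,\varepsilon}$ do not depend on $s$ and are bounded in $S^0$. By \eqref{eq:comm},
\begin{equation}\label{eq:LA}
[L_j,A_\varepsilon]=-\bigl(sB_j+\Op(c_{j,\varepsilon})\bigr)A_\varepsilon+R_{j,\varepsilon},
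\end{equation}
where, for fixed $s$, the family $R_{j,\varepsilon}$ is bounded in $\Psi^{-s-1}$.

\smallskip\noindent
\emph{Step 3: gain of one derivative.}\enspace
Let $u\in\mathcal S\cap L^2_{-s-1}$ and $\varepsilon>0$, and put $v:=A_\varepsilon u\in L^2_1$. Since $L_ju=0$, \eqref{eq:LA} gives
\[
sB_jv=-L_jv-\Op(c_{j,\varepsilon})v+R_{j,\varepsilon}u .
\]
Take the real part of the inner product with $B_jv$, sum over $j$, and use \eqref{eq:skew}:
\[
s\sum_j\|B_jv\|^2\le C_2\|v\|^2+C_s\|u\|_{-s-1}\|v\| .
\]
Set $s_0:=2C_1C_2$ and assume $s\ge s_0$. We insert the last inequality in \eqref{eq:ell}, absorb the term $(C_1C_2/s)\|v\|^2\le\frac12\|v\|^2$, and use $\|v\|_{-1}\le C_s\|u\|_{-s-1}$. The result is
\begin{equation}\label{eq:key}
\|A_\varepsilon u\|\le C_s\bigl(\|u\|_{-s-1}+\|\Theta A_\varepsilon u\|\bigr).
\end{equation}

The last term is bounded as $\varepsilon\to0$. Indeed, choose $\Theta_1\in\Psi^0$ with microsupport disjoint from $\Sigma$, and microlocally equal to the identity near the microsupport of $\Theta$. Then $\Theta_1u$ is smooth, and $\Theta A_\varepsilon(1-\Theta_1)$ is a bounded family of smoothing operators.

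Thus $A_\varepsilon u$ is bounded in $L^2_0$. It converges to $A_0u$ in $\cD'$, so $A_0u\in L^2_0$. As $A_0$ is elliptic of order $-s$, we get $u\in L^2_{-s}$. We have proved
\[
\mathcal S\cap L^2_{-s-1}\subset L^2_{-s}\qquad\text{for all }s\ge s_0 .
\]
Since $Z$ is compact, every distribution lies in $L^2_{-s_0-N}$ for some integer $N\geq 0$. Descending induction on $N$ proves 1).

\smallskip\noindent
2)\enspace By 1), such a subspace is a closed subspace of both $L^2_{-s_0}$ and $L^2_{-s_0-1}$. The two norms are equivalent on it by the open mapping theorem. The inclusion $L^2_{-s_0}\subset L^2_{-s_0-1}$ is compact, so the subspace is finite-dimensional.
\end{proof}

\section{Finiteness of non-local operators}\label{sec:5}

We return to the pair $G\supset H$ of Section \ref{sec:3}, and prove Theorem \ref{thm:main} 1) in a more general form.

Let $\Pi$ be a Casselman--Wallach representation of $G$. We write $\Pi'$ for its continuous dual, $\Pi^\vee$ for its smooth contragredient, and $\Pi^{-\infty}:=(\Pi^\vee)'$. The functors $\Pi\mapsto\Pi'$ and $\Pi\mapsto\Pi^{-\infty}$ are exact, and $\varphi\in C_c^\infty(G)$ maps $\Pi^{-\infty}$ into $\Pi$. Each pair $u\in\Pi'$, $v\in\Pi^{-\infty}$ therefore defines a distribution on $G$,
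\[
c_{u,v}(\varphi):=\langle u,\Pi(\varphi)v\rangle .
\]
In the manner of Howe \cite{Hw}, let $\WF(\Pi)\subset\g^*=T_e^*G$ be the closure of the union of the sets $\pm\WF_e(c_{u,v})$. Including both signs is harmless, since $\h^\perp$ and $\cN_H$ are stable under $\eta\mapsto-\eta$.

\begin{theorem}\label{thm:WF}
If $\WF(\Pi)\cap\h^\perp\subset\cN_H$, then $\dim\Hom_H(\Pi,W)<\infty$ for every finite-dimensional representation $W$ of $H$.
\end{theorem}

For a homogeneous vector bundle $\cE$ over a real flag variety $Z$, let $\cE^*$ be the dual bundle twisted by densities. If $I=C^\infty(Z,\cE)$, then $I'=\cD'(Z,\cE^*)$ and $I^{-\infty}=\cD'(Z,\cE)$. We need two standard properties of wave front sets.

\begin{lemma}\label{lem:WF}
{\rm 1)}\enspace If $\Pi$ is a subquotient of $I$, then $\WF(\Pi)\subset\mu(T^*Z)$.

\noindent
{\rm 2)}\enspace If $\tau:I\to\Pi$ is a continuous $G$-homomorphism and $u\in\Pi'$, then $\mu(\WF(u\circ\tau))\subset\WF(\Pi)$.
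\end{lemma}

\begin{proof}
We use the rules for pull-back and integration along compact fibres \cite[\S8.2]{Ho}.

1)\enspace By exactness, every $c_{u,v}$ for $\Pi$ is one for $I$. So let $u\in I'$ and $v\in I^{-\infty}$. Then $c_{u,v}$ is obtained by pulling back $u\boxtimes v$ under the submersion $G\times Z\to Z\times Z$, $(g,z)\mapsto(gz,z)$, contracting with the smooth action on the fibres, and integrating over $Z$. At $(e,z)$, the pull-back of a covector $(\xi,\xi')$ has $\g^*$-component $\mu(z,\xi)$. Hence $\WF_e(c_{u,v})\subset\mu(T^*Z)$.

2)\enspace Put $\tilde u:=u\circ\tau$ and fix $z\in Z$. Let $v\in I^{-\infty}$ run over the evaluations of sections of $\cE^*$ at $z$, composed with linear forms on $\cE_z^*$. The corresponding $c_{\tilde u,v}$ are the components of the pull-back of $\tilde u$ under the submersion $g\mapsto gz$. The wave front set of this pull-back at $e$ is exactly $\mu(\WF_z(\tilde u))$. Finally $c_{\tilde u,v}=c_{u,\tau v}$, where $\tau$ is extended to $I^{-\infty}\to\Pi^{-\infty}$.
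\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:WF}]
By the theorems of Casselman and Wallach \cite[Chapters 4 and 11]{W}, there is a continuous surjective $G$-homomorphism $\tau:C^\infty(Z,\cE)\to\Pi$. Here $Z$ is the flag variety of a minimal parabolic subgroup, and $\cE$ is a homogeneous bundle of finite rank. Composition with $\tau$ identifies $\Hom_H(\Pi,W)$ with the space $\mathcal S_\Pi$ of $H$-invariant elements of $\cD'(Z,\cE^*\otimes W)$ that vanish on $\operatorname{Ker}\tau$. This space is closed.

Choose a basis $D_1,\dots,D_r$ of $\h$, and let $-L_j$ be the action of $D_j$ on sections of $\cE^*\otimes W$. These operators have the form required in Section \ref{sec:4}, with $p_j=p_{D_j}$. Put
\[
a:=(\mu,\mu),\qquad \Sigma:=\mu^{-1}(\WF(\Pi)\cap\h^\perp)\setminus0 .
\]
The form $a$ is positive definite, since $\mu$ is injective on fibres. Every $u\in\mathcal S_\Pi$ satisfies $L_ju=0$, so all $p_j$ vanish on $\WF(u)$ by microlocal elliptic regularity. Together with Lemma \ref{lem:WF} 2), this gives $\WF(u)\subset\Sigma$.

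By equivariance, $\{p_j,a\}=2(D_j\mu,\mu)$. On $\Sigma$ the value of $\mu$ is a non-zero element of $\cN_H$, so these functions have no common zero by Proposition \ref{prop:KN}. Proposition \ref{prop:reg} 2) now shows that $\dim\mathcal S_\Pi<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} 1)]
The implication (ii) $\Rightarrow$ (i) is trivial. Assume (iii), and let $\Pi$, $\pi$ be as in (ii). Put $H:=\operatorname{diag}G'\subset G\times G'$ and $Z:=X\times Y$. The $H$-orbits on $Z$ correspond bijectively to the $P'$-orbits on $X$, so there are finitely many.

The completed tensor product of nuclear Fr\'echet spaces is exact. Hence $\Pi\widehat\otimes\pi^\vee$ is a subquotient of the representation $C^\infty(Z,\cV\boxtimes\cW^*)$ of $G\times G'$. By Lemma \ref{lem:WF} 1) and Proposition \ref{prop:null},
\[
\WF(\Pi\widehat\otimes\pi^\vee)\cap\h^\perp\subset\mu(T^*Z)\cap\h^\perp\subset\cN_H .
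\]
By Theorem \ref{thm:WF}, $\Hom_H(\Pi\widehat\otimes\pi^\vee,\C)$ is finite-dimensional. It contains $\Hom_{G'}(\Pi,\pi)$, by sending $T$ to the form $f\otimes\phi\mapsto\langle Tf,\phi\rangle$. This proves (ii).
\end{proof}

\begin{remark}
By Frobenius reciprocity, Theorem \ref{thm:main} 1) says that the subquotients of $C^\infty(G/P,\cV)$ have finite multiplicities in $C^\infty(G/H,W)$ whenever $\#(H\backslash G/P)<\infty$ and $H=P'$ is a parabolic subgroup of a reductive subgroup. The case $P'=G'$ is allowed. So the question of \cite[\S1]{T18}, whether finitely many orbits force finite multiplicities, has a positive answer for all such $H$, and in particular for all reductive $H$. By the example of \cite{T18}, some hypothesis on $H$ is needed.
\end{remark}

\section{Operators attached to infinitely many orbits}\label{sec:6}

Let $Z=X\times Y$ and $H=\operatorname{diag}G'$. We construct operators by integration over orbits. The idea of using such currents is due to Tauchi \cite{T19}; we allow unitary coefficients in order to reach non-orientable orbits.

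For $z\in Z$, let $\epsilon_z$ be the character of the stabilizer $H_z$ given by the sign of the determinant on $T_z(H\cdot z)=\h/\h_z$. Let $\sigma$ be an irreducible finite-dimensional unitary representation of $P\times P'$, and $\mathcal F_\sigma$ the associated Hermitian bundle over $Z$. We call the orbit $H\cdot z$ \emph{$\sigma$-orientable} if $\epsilon_z$ occurs in the $H_z$-module $(\mathcal F_\sigma)_z$.

We use four facts from semialgebraic geometry \cite{vdD,YC}. A bounded semialgebraic manifold has finite volume. The frontier of a semialgebraic set has smaller dimension. A semialgebraic equivalence relation has a semialgebraic set of representatives. A semialgebraic subgroup is closed.

\begin{proposition}\label{prop:conv}
If, for some $\sigma$, infinitely many $H$-orbits on $Z$ are $\sigma$-orientable, then condition {\rm(i)} of Theorem \ref{thm:main} fails.
\end{proposition}

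\begin{proof}
Infinitely many of these orbits have the same dimension $d$. On each such orbit $O$, the tensor product of $\mathcal F_\sigma|_O$ with the orientation bundle of $O$ has an $H$-invariant section $s_O$ of constant length one. Put $\cE:=\Lambda^dT^*Z\otimes\mathcal F_\sigma^\vee$ and
\[
T_O(\omega):=\int_O\langle\omega|_O,s_O\rangle\qquad(\omega\in C^\infty(Z,\cE)).
\]
Since $O$ has finite volume, $T_O$ is a continuous linear form, and it is $H$-invariant. Its support is $\overline O$. If $O'\ne O$ also has dimension $d$, then $O\cap\overline{O'}=\emptyset$, because $\overline{O'}\setminus O'$ is an $H$-stable set of dimension less than $d$. Hence the $T_O$ are linearly independent.

The bundle $\cE$ is a finite direct sum of bundles of the form $\cV\boxtimes\cW^*$. So for one of them the space of $H$-invariant continuous linear forms on $C^\infty(Z,\cV\boxtimes\cW^*)$ is infinite-dimensional. By the kernel theorem \cite[Proposition 3.2]{KS}, this space is $\Hom_{G'}(C^\infty(X,\cV),C^\infty(Y,\cW))$.
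\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} 2)]
Suppose that (iii) fails. The $H$-orbits on $Z$ have an infinite semialgebraic set of representatives, so there are uncountably many. We show that each orbit is $\sigma$-orientable for some $\sigma$ in a fixed countable set. Proposition \ref{prop:conv} then shows that (i) fails.

If the groups are complex, then $H_z$ acts complex linearly on $\h/\h_z$. Thus $\epsilon_z=1$, and the trivial $\sigma$ serves.

Suppose that $P'=M'A'N'$ is minimal, so that $M'$ is compact. Every orbit contains a point $z=(x,eP')$, and then $H_z\subset P'$. Elements of $A'N'$ have only positive eigenvalues on $\g'$, so $\epsilon_z$ is trivial on $H_z\cap A'N'$. It therefore descends to a character of the image of $H_z$ in $M'$. This image is semialgebraic, hence closed. By Frobenius reciprocity, the character occurs in one of the countably many irreducible representations of $M'$. We take this as $\sigma$, with $P$ and $A'N'$ acting trivially.

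If $P=MAN$ is minimal and $z=(gP,y)$, the same argument applies to the inclusion $g^{-1}H_zg\subset P$. Indeed, elements of $gANg^{-1}$ have only positive eigenvalues on $\g$, so those in $H_z$ have only positive eigenvalues on $\h/\h_z$.
\end{proof}

\end{document}
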